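\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Dfi}{Definition}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lma}[Prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\np}{\nabla^\perp}
\newcommand{\fin}{\hfill$\Box$}

\begin{document}
\title{A short route to the conservation law\\ and the regularity of Willmore surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a short proof of Rivi\`ere's theorem that the Willmore equation in $\R^m$ can be written in divergence form. Completing a square reduces the first variation to that of a first order integral. The divergence form and the classical equation then appear together, without the Codazzi equation. We also give a short proof that weak solutions with second fundamental form in $L^2$ are analytic. It rests on one identity in the Clifford algebra of $\R^m$ and one Neumann series, and uses no Wente inequality, Lorentz space or Morrey decay. The same argument gives point removability, and $\ep$-regularity follows by scaling.

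\section{Introduction}

The Willmore equation is cubic in the curvature, while the Willmore energy is only quadratic. Rivi\`ere \cite{Ri1} resolved this mismatch by writing the equation as a conservation law, and he built a regularity theory on that form. Our purpose is to show that the law and the regularity theory can both be obtained with very little machinery.

\medskip

Let $\Phi$ be a smooth immersion of an oriented surface $\Sigma$ into $\R^m$, $m\ge3$. Write $g$ for the induced metric, $dv$ for its area form and $\ast$ for its Hodge operator. We identify tangent vectors with their images under $d\Phi$, and $(e_1,e_2)$ is a positive orthonormal tangent frame. Let $\pi_n$ be the projection onto the normal space, $B$ the second fundamental form, and
\[
H=\tfrac12\operatorname{tr}B=\tfrac12\Delta_g\Phi
\]
the mean curvature vector. The Gauss map $n$ is the unit normal $(m-2)$-vector for which $e_1\wedge e_2\wedge n$ is the standard unit $m$-vector. As in \cite{Ri1}, an $(m-1)$-vector $\xi$ is identified with the vector $v$ such that $w\wedge\xi=\langle w,v\rangle\, e_1\wedge e_2\wedge n$ for all $w\in\R^m$. Thus
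\begin{equation}\label{ident}
e_1\wedge n=-e_2,\qquad e_2\wedge n=e_1 .
\end{equation}
The immersion is {\it Willmore} if it is critical, under compactly supported variations, for
\[
W(\Phi)=\int_\Sigma|H|^2\,dv .
\]
The Euler--Lagrange equation, due to Weiner \cite{Wei} for general $m$, is $\mathcal W=0$, where
\begin{equation}\label{weiner}
\mathcal W:=\Delta_\perp H+\sum_{i,j}\langle H,B(e_i,e_j)\rangle\,B(e_i,e_j)-2|H|^2H
\end{equation}
and $\Delta_\perp H=\pi_n\dv_g(\pi_n dH)$. We shall not assume this result, since it comes out of the proof.

On the unit disc $D^2$ the operators $\nabla$, $\dv$ and $\Delta$ are the flat ones. We put $Y^\perp=(-Y_2,Y_1)$ and $\np=(-\p_2,\p_1)$. The main theorem of \cite{Ri1} is the following.

\begin{Th}\label{th1}{\bf[Divergence form.]}
For every smooth immersion, $\mathcal W$ is the $L^2$ gradient of $W$, and
\begin{equation}\label{main}
d\big(\ast dH-3\ast\pi_n dH\big)+d\big(H\wedge dn\big)=-2\,\mathcal W\,dv .
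\end{equation}
Hence $\Phi$ is Willmore if and only if $\mathcal W=0$, and if and only if the left-hand side of (\ref{main}) vanishes. For a conformal immersion of $D^2$ this condition reads
\begin{equation}\label{LH}
\mathcal L_nH:=\Delta H-3\dv(\pi_n\nabla H)-\dv(H\wedge\np n)=0 .
\end{equation}
\end{Th}

The original proof is a long computation in a Coulomb frame of the normal bundle. The shortest derivation we know in the literature is Bernard's \cite{Ber}; see also Capovilla and Guven \cite{CG}. Bernard computes the pointwise variation of $H$ using the Codazzi equation, and then applies Noether's theorem to translations. In the proof below neither $H$, $B$ nor $n$ is ever varied, and the only quantity to be differentiated is the metric. The idea of treating $H$ as a second unknown comes from the mixed formulations of numerical analysis, due to Rusu \cite{Rus}, Dziuk \cite{Dz} and Barrett, Garcke and N\"urnberg \cite{BGN}. Here it takes the form of a completed square.

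\medskip

The point of (\ref{LH}) is that it makes sense at the level of the energy.

\begin{Dfi}\label{def}
A {\em weak conformal immersion} is a map $\Phi\in W^{2,2}\cap W^{1,\infty}(D^2,\R^m)$ with $\langle\p_i\Phi,\p_j\Phi\rangle=e^{2\la}\delta_{ij}$ for some $\la\in L^\infty$. Then $H=\frac12e^{-2\la}\Delta\Phi$ is normal and lies in $L^2$, while $e_i=e^{-\la}\p_i\Phi$, $n$ and $\pi_n$ lie in $W^{1,2}\cap L^\infty$. With $\pi_n\nabla H:=\nabla H-(\nabla\pi_n)H$, the expression $\mathcal L_nH$ is a distribution. We call $\Phi$ {\em weakly Willmore} if it vanishes.
\end{Dfi}

Let $f:D^2\to\R^{m-2}$ be of class $W^{2,2}$, and also Lipschitz if $m>3$. Its graph $G_f$ is locally parametrized by bilipschitz weak conformal immersions (\cite{MS}, \cite[Theorem 5.1.1]{Hel}). Following \cite{Ri1}, it is a {\it weak Willmore graph} if these are weakly Willmore.

\begin{Th}\label{th2}{\bf[Regularity.]}
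A weak conformal immersion which is weakly Willmore is real analytic.
\end{Th}

An immersion with second derivatives in the Lorentz space $L^{2,1}$ is $C^1$, so it is locally a Lipschitz $W^{2,2}$ graph. Theorem~\ref{th2} therefore contains the regularity theorem of \cite{Ri1}. The general case was left open there and settled in the published version \cite{Ri2}.

\begin{Th}\label{th3}{\bf[$\ep$-regularity.]}
There are $\ep>0$ and constants $C_k$, depending only on $m$ and $k$, with the following property. Let $G_f$ be a weak Willmore graph over $D^2$ with $\int_{G_f}|\nabla n|^2dv\le\ep$. Then $G_f$ is a smooth surface, and on its part lying over $D^2_{1/2}$
\[
|\nabla^kn|^2\le C_k\int_{G_f}|\nabla n|^2\,dv\qquad\text{for all }k\ge1 .
\]
Here derivatives and norms refer to the induced metric.
\end{Th}

For smooth surfaces, estimates of this kind go back to Kuwert and Sch\"atzle \cite{KS1}.

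\begin{Th}\label{th4}{\bf[Point removability.]}
Let $\Phi$ be a weak conformal immersion of $D^2$ with $\mathcal L_nH=0$ in $D^2\setminus\{0\}$. Then $\mathcal L_nH=-4\pi H_0\,\delta_0$ for some $H_0\in\R^m$, and for every $\alpha<1$
\[
\Phi\in C^{1,\alpha}_{\loc}(D^2),\qquad H-H_0\log|x|\in C^{0,\alpha}_{\loc}(D^2).
\]
If $H_0=0$, then $\Phi$ is a real analytic Willmore immersion of $D^2$.
\end{Th}

This is due to Kuwert and Sch\"atzle \cite{KS2} for $m=3$ and to Rivi\`ere for all $m$. Branch points are treated in \cite{BR}.

\medskip

The standard proof of Theorem~\ref{th2} is that of \cite{Ri2}. It integrates (\ref{LH}) to a potential $L$ and finds two more conservation laws, with potentials $S$ and $R$. It then derives a coupled system for $S$ and $R$, and a further equation recovering $\Delta\Phi$ from them. Finally it gains integrability through Wente-type estimates and Morrey decay. Bernard \cite{Ber} explained the two laws by Noether's theorem. Lan, Martino and Rivi\`ere \cite{LMR} gave a version without conformal coordinates, and Lan \cite{Lan} carries the scheme to higher dimensions.

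We keep Rivi\`ere's potential $L$, and form the single field
\[
F=H\,\nabla\Phi+L\,\np\Phi ,
\]
where the products are Clifford products. With $N=e_1e_2$, it satisfies
\begin{equation}\label{three}
\dv F=0,\qquad F^\perp=-FN,\qquad |F|\ge e^{\la}|H| .
\end{equation}
Each relation takes a line or two to check. The first is Rivi\`ere's pair of conservation laws, the second is his system for $S$ and $R$, and the third replaces the equation for $\Delta\Phi$. The first two relations improve $F$ from $L^{4/3}$ to $L^4$ in one step, by the inequalities of H\"older and Sobolev and the $L^p$ theory of the Laplacian. Then $H\in L^4$, and the problem is subcritical.

For $m\le4$, equations like the second one in (\ref{three}) are the basis of quaternionic surface theory \cite{BFLPP}. Ogilvie and Schmidt \cite{OS} developed that theory for $L^2$ potentials and proved the regularity of constrained minimizers with it. The theorems above are known, and what we offer is their proofs.

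\medskip
\noindent{\it Final remarks.}
\begin{itemize}
\item[i)] The removability theorem of \cite{Ri1} is stated for continuous graphs, and its proof starts from a parametrization as in Theorem~\ref{th4}, obtained from \cite{KS2,MS}. We take that parametrization as the hypothesis. Some such hypothesis is needed when $m\ge4$, as an example in Section~\ref{s4} shows.
\item[ii)] The compactness theorems below $8\pi$ in \cite{Ri1} are deduced there from point removability and arguments of \cite{KS2}. We do not revisit that deduction.
\item[iii)] From elliptic theory we use the interior $L^p$ and Schauder estimates, and the fact that $\Delta:W^{1,p}_0\to W^{-1,p}$ is an isomorphism on a disc for $1<p<\infty$ (see \cite{GM}). We also use Morrey's theorem \cite{Mor} that smooth solutions of analytic elliptic systems are analytic.
\end{itemize}

Section~\ref{s2} proves Theorem~\ref{th1}, Section~\ref{s3} proves Theorems~\ref{th2} and~\ref{th3}, and Section~\ref{s4} proves Theorem~\ref{th4}. The appendix contains the one linear lemma we need.

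\section{The conservation law}\label{s2}

Repeated indices are summed from $1$ to $2$. The matrix $a_{ij}=\langle H,B(e_i,e_j)\rangle$ is symmetric, with trace $2|H|^2$. Let $\tau=(d\pi_n)H=dH-\pi_ndH$ be the tangential part of $dH$. Differentiating $\langle H,e_j\rangle=0$ gives
\begin{equation}\label{tau}
\tau(e_i)=-a_{ij}e_j .
\end{equation}
We define an $\R^m$-valued $1$-form by
\begin{equation}\label{X}
X=-2\tau-|H|^2d\Phi,\qquad\text{that is,}\qquad X(e_i)=\big(2a_{ij}-|H|^2\delta_{ij}\big)e_j .
\end{equation}

\noindent{\bf Proof of Theorem~\ref{th1}.}

\smallskip
\noindent{\it Step 1: the gradient of $W$ is $\dv_g(dH+X)$.}
Let $\Phi_t=\Phi+t\phi$, where $\phi$ has compact support in a smooth relatively compact domain. All integrals are taken over this domain. Since $2H_t=\Delta_{g_t}\Phi_t$,
\[
|H_t|^2=|H_t-H|^2+\langle H,\Delta_{g_t}\Phi_t\rangle-|H|^2 .
\]
The first term on the right is $O(t^2)$. By Green's formula, whose boundary term does not depend on $t$,
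\[
W(\Phi_t)=\text{const}-\int\Big(\langle dH,d\Phi_t\rangle_{g_t}+|H|^2\Big)\,dv_t+O(t^2).
\]
Put $p_{ij}=\langle d\phi(e_i),e_j\rangle$. At $t=0$ the derivative of $g_t^{ij}$ is $-(p_{ij}+p_{ji})$, and that of $dv_t$ is $p_{ii}\,dv$. By (\ref{tau}) we have $\langle dH(e_i),e_j\rangle=-a_{ij}$, so the large bracket equals $-|H|^2$ at $t=0$. Therefore
\begin{align*}
\frac{d}{dt}\Big|_{t=0}W(\Phi_t)&=-\int\Big(\langle dH,d\phi\rangle_g+2a_{ij}p_{ij}-|H|^2p_{ii}\Big)\,dv\\
&=-\int\langle dH+X,d\phi\rangle_g\,dv=\int\big\langle\dv_g(dH+X),\phi\big\rangle\,dv .
\end{align*}

\noindent{\it Step 2: this gradient is $\mathcal W$.}
If $\phi$ is tangential, then $\Phi_t$ agrees to first order with a reparametrization of $\Phi$, and the derivative vanishes. So the gradient is normal. By (\ref{tau}) and (\ref{X}),
\[
(dH+X)(e_i)=\pi_ndH(e_i)+\big(a_{ij}-|H|^2\delta_{ij}\big)e_j .
\]
The normal part of $de_j(e_i)$ is $B(e_i,e_j)$. Taking the normal part of the divergence, we get
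\begin{equation}\label{divW}
\dv_g(dH+X)=\Delta_\perp H+\big(a_{ij}-|H|^2\delta_{ij}\big)B(e_i,e_j)=\mathcal W .
\end{equation}

\noindent{\it Step 3: the form (\ref{main}).}
Differentiating $H\wedge n=0$ gives $H\wedge dn=-\tau\wedge n$. By (\ref{ident}) and (\ref{tau}), this form takes the values $a_{12}e_1-a_{11}e_2$ on $e_1$ and $a_{22}e_1-a_{12}e_2$ on $e_2$. Since $(\ast\sigma)(e_1)=-\sigma(e_2)$ and $(\ast\sigma)(e_2)=\sigma(e_1)$ for any $1$-form $\sigma$, this says
\begin{equation}\label{wedge}
H\wedge dn=\ast\big(\tau+2|H|^2d\Phi\big).
\end{equation}
Together with $\pi_ndH=dH-\tau$, it gives
\begin{equation}\label{alg}
\ast dH-3\ast\pi_ndH+H\wedge dn=-2\ast(dH+X).
\end{equation}
Applying $d$ and using (\ref{divW}), we obtain (\ref{main}). In positive conformal coordinates $\ast$ is the flat operator, so the left-hand side of (\ref{main}) is $\mathcal L_nH\,dx_1\wedge dx_2$.\fin

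\medskip

Identities (\ref{tau}) and (\ref{wedge}), with $\tau=(d\pi_n)H$, involve only the first and second derivatives of $\Phi$ at a point. By the chain rule they hold almost everywhere for a weak conformal immersion. Hence (\ref{alg}) holds in the sense of distributions, and
\begin{equation}\label{weak}
\mathcal L_nH=-2\dv(\nabla H+X),\qquad X_i=\big(2a_{ij}-|H|^2\delta_{ij}\big)\p_j\Phi\in L^1 ,
\end{equation}
where $a_{ij}=e^{-2\la}\langle H,\p_i\p_j\Phi\rangle$.

\section{Regularity and $\ep$-regularity}\label{s3}

The Clifford algebra of $\R^m$ is the Euclidean space $\Lambda\R^m$, equipped with an associative product such that $vw=\langle v,w\rangle+v\wedge w$ for vectors $v,w$. In particular $vv=|v|^2$, and orthogonal vectors anticommute. For pairs $Y,Z$ with entries in this algebra we write $Y\cdot Z=Y_1Z_1+Y_2Z_2$.

The next proposition is the heart of the matter. The field $E$ is zero in this section and will carry the residue in Section~\ref{s4}.

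\begin{Prop}\label{key}
Let $\Phi$ be a weak conformal immersion such that $\dv(\nabla H+X)=\dv E$ for some $E\in L^{4/3}(D^2,\R^2\otimes\R^m)$. Then $H\in L^4_{\loc}(D^2)$.
\end{Prop}

\noindent{\bf Proof.}
By the Poincar\'e lemma there is an $\R^m$-valued distribution $L$ with
\[
\nabla H-\np L=E-X .
\]
Taking the curl, we see that $\Delta L$ is a sum of first derivatives of $L^1$ functions. Up to a harmonic function, $L$ is thus a sum of convolutions of $L^1$ functions with kernels of size $1/|x|$. Hence $L\in L^{4/3}_{\loc}$, and
\[
F:=H\,\nabla\Phi+L\,\np\Phi=\big(H\p_1\Phi-L\p_2\Phi,\ H\p_2\Phi+L\p_1\Phi\big)\in L^{4/3}_{\loc}.
\]

{\it The divergence of $F$.} For a smooth map $\Psi$ into $\R^m$, the Leibniz rule gives
\[
\dv\big(H\nabla\Psi+L\np\Psi\big)=(E-X)\cdot\nabla\Psi+H\Delta\Psi .
\]
Let $\Psi$ run through mollifications of $\Phi$. Then $\Delta\Psi\to\Delta\Phi$ in $L^2_{\loc}$, and $\nabla\Psi\to\nabla\Phi$ boundedly almost everywhere. So the identity holds for $\Psi=\Phi$. The matrix $2a_{ij}-|H|^2\delta_{ij}$ is symmetric with trace $2|H|^2$, and $\p_1\Phi$, $\p_2\Phi$ anticommute. Therefore
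\[
X\cdot\nabla\Phi=\big(2a_{ij}-|H|^2\delta_{ij}\big)\,\p_j\Phi\,\p_i\Phi=2e^{2\la}|H|^2=H\Delta\Phi .
\]
The two $L^1$ terms cancel, and $\dv F=E\cdot\nabla\Phi\in L^{4/3}$.

{\it The rotation of $F$.} The element $N=e_1e_2\in W^{1,2}\cap L^\infty$ satisfies $\p_1\Phi\,N=\p_2\Phi$ and $\p_2\Phi\,N=-\p_1\Phi$. Hence $F_1N=F_2$ and $F_2N=-F_1$, that is, $F^\perp=-FN$.

{\it The size of $F$.} The $2$-vector part of $F_1$ is $e^\la(H\wedge e_1-L\wedge e_2)$. Its two terms are orthogonal, because $e_2$ is orthogonal to both $H$ and $e_1$. Hence $|F|\ge e^\la|H|$.

By the first two facts, Lemma~\ref{lin} gives $F\in L^4_{\loc}$. By the third, $H\in L^4_{\loc}$.\fin

\medskip
\noindent{\bf Proof of Theorem~\ref{th2}.}
All spaces are local. By (\ref{weak}),
\begin{equation}\label{sys}
\Delta\Phi=|\nabla\Phi|^2H,\qquad \Delta H=-\dv X,\qquad |X|\le C|\nabla^2\Phi|^2 .
\end{equation}
Proposition~\ref{key} with $E=0$ gives $H\in L^4$. Elliptic regularity then yields in turn
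\begin{equation}\label{chain}
\Phi\in W^{2,4},\qquad X\in L^2,\qquad H\in W^{1,2},\qquad \Phi\in W^{2,p}\ \text{ for all }p<\infty .
\end{equation}
Suppose that $k\ge2$ and $\Phi\in W^{k,p}$ for all $p<\infty$. Then, for all $p<\infty$, we get $X\in W^{k-2,p}$, hence $H\in W^{k-1,p}$, hence $\Phi\in W^{k+1,p}$. So $\Phi$ is smooth. Eliminating $H$ from (\ref{sys}) gives $\Delta^2\Phi=Q(\nabla\Phi,\nabla^2\Phi,\nabla^3\Phi)$, where $Q$ is analytic on $\{\nabla\Phi\ne0\}$. By Morrey's theorem $\Phi$ is analytic.\fin

\medskip

Once smoothness is known, Theorem~\ref{th3} needs only a linear estimate and the point-picking argument of Choi and Schoen \cite{CS}. Recall that $|\nabla n|=|B|$. We write $\mathcal B_r(q)$ for a closed geodesic ball.

\begin{Lma}\label{bdd}
On a smooth Willmore surface, suppose that $\mathcal B_r(q)$ is compact and that $|B|\le1/r$ on it. Then $r^{2k}|\nabla^kn|^2(q)\le C_k\int_{\mathcal B_r(q)}|B|^2dv$ for every $k\ge1$.
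\end{Lma}

\noindent{\bf Proof.}
Scale to $r=1$. By the curvature bound, a neighbourhood of $q$ in $\mathcal B_1(q)$ is a graph $y\mapsto(y,h(y))$ over a disc of fixed radius in the tangent plane. Moreover $|\nabla h|\le1$ and $|\nabla^2h|\le C|B|\le C$. Let $\delta=\|\nabla^2h\|_{L^2}$, so that $\delta\le C$. Let $\ell$ be an affine map with $\|h-\ell\|_{L^\infty}\le C\delta$. Write $H=(H^1,H^2,H')\in\R^2\times\R^{m-2}$. The equations (\ref{divW}) and $\Delta_g\Phi=2H$ give
\[
\Delta_gH=-\dv_gX,\qquad g^{ij}\p_i\p_j(h-\ell)=2\big(H'-H^i\p_ih\big).
\]
Here $g$ is uniformly Lipschitz and elliptic, and $|X|\le C|H|$.

We shrink the disc at each of the following steps. The first equation gives $\|H\|_{W^{1,2}}\le C\|H\|_{L^2}\le C\delta$, and then $\|H\|_{W^{1,4}}\le C\|H\|_{L^4}\le C\delta$. So $\|H\|_{C^{0,1/2}}\le C\delta$, and the second equation gives $\|\nabla^2h\|_{C^{0,1/2}}\le C\delta$.

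The form $X$ is a smooth function of $(\nabla h,\nabla^2h)$, quadratic in $\nabla^2h$. A bound $C\delta$ for $\nabla^2h$ in $C^{j,1/2}$ therefore gives such a bound for $X$ in $C^{j,1/2}$. Schauder estimates then give it for $H$ in $C^{j+1,1/2}$, and for $\nabla^2h$ in $C^{j+1,1/2}$. By induction, $|\nabla^kn|(q)\le C_k\delta$.\fin

\medskip
\noindent{\bf Proof of Theorem~\ref{th3}.}
By Theorem~\ref{th2}, $G_f$ is a smooth Willmore surface. Let $p\in G_f$ lie over $D^2_{1/2}$. The projection onto $D^2$ does not increase lengths, so $\mathcal B_{1/4}(p)$ is compact. Let $\mu$ be the maximum of $(\frac14-d(p,\cdot))|B|$ on this ball, attained at $q$.

Suppose that $\mu\ge1$, and put $r=1/(2|B|(q))$. Then $r\le\frac12(\frac14-d(p,q))$, so maximality gives $|B|\le2|B|(q)=1/r$ on $\mathcal B_r(q)$. Lemma~\ref{bdd} with $k=1$ yields $\frac14\le C_1\ep$, which is false for small $\ep$. Hence $\mu<1$, and $|B|\le8$ on $\mathcal B_{1/8}(p)$. Lemma~\ref{bdd} on this ball gives the estimates.\fin

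\section{Point removability}\label{s4}

\noindent{\bf Proof of Theorem~\ref{th4}.}
The distribution $\Theta=\dv(\nabla H+X)$ is supported at the origin. Let $\chi\in C_c^\infty(D^2)$ equal $1$ near $0$, and put $\chi_r(x)=\chi(x/r)$. Let $\varphi$ be a test function with $\varphi(0)=0$. Then $\|\Delta(\chi_r\varphi)\|_{L^2}$ and $\|\nabla(\chi_r\varphi)\|_{L^\infty}$ stay bounded as $r\to0$, so
\[
|\Theta(\varphi)|=|\Theta(\chi_r\varphi)|\le C\big(\|H\|_{L^2(D^2_r)}+\|X\|_{L^1(D^2_r)}\big)\longrightarrow0 .
\]
Thus $\Theta=2\pi H_0\delta_0$ for some $H_0\in\R^m$, and $\mathcal L_nH=-4\pi H_0\delta_0$ by (\ref{weak}).

Now $\Theta=\dv E$ with $E=H_0\nabla\log|x|\in L^{4/3}$. Proposition~\ref{key} gives $H\in L^4_{\loc}$. The function $\tilde H=H-H_0\log|x|$ solves $\Delta\tilde H=-\dv X$, and $\log|x|$ lies in every $L^p$ with $p<\infty$. So the chain (\ref{chain}) holds with $\tilde H$ in place of $H$. For all $p<\infty$ we obtain $\Phi\in W^{2,p}_{\loc}$, then $X\in L^p_{\loc}$, then $\tilde H\in W^{1,p}_{\loc}$. The Sobolev embedding gives the H\"older statements. If $H_0=0$, Theorem~\ref{th2} applies.\fin

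\medskip
\noindent{\it Remark.} Being a continuous graph does not by itself exclude a branch point. Inverting the complex curve $z\mapsto(z^{-1},z^{-2})$ in the unit sphere of $\C^2$ gives
\[
z\longmapsto\frac{(\bar z|z|^2,\ \bar z^2)}{1+|z|^2},
\]
which is a Willmore immersion for $z\ne0$. Its first component is a homeomorphism of $\C$ and a diffeomorphism away from $0$. The image is therefore a continuous graph, smooth away from the origin. Near $0$ the conformal factor is comparable to $|z|$ and the normal part of the second derivatives is $O(|z|)$, so $\int|B|^2dv$ is finite there. But the density at the origin is $2$, so the graph is not a $C^1$ submanifold.

\appendix
\section{Appendix}

In the following lemma, $F_1$, $F_2$ and $N$ take values in any finite-dimensional real algebra. The proof solves one equation in two spaces and appeals to uniqueness, a familiar device which also appears in the appendix of \cite{Ri1}. The dual exponents $4/3$ and $4$ lie on either side of the critical exponent $2$, and this is why no Wente inequality is needed.

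\begin{Lma}\label{lin}
Let $N\in W^{1,2}\cap L^\infty(D^2)$ and $F=(F_1,F_2)\in L^{4/3}_{\loc}(D^2)$. If $\dv F\in L^{4/3}_{\loc}$ and $F^\perp=-FN$, then $F\in L^4_{\loc}(D^2)$.
\end{Lma}

\noindent{\bf Proof.}
We work on a small disc $U$ with closure in $D^2$. We norm $W^{1,p}_0(U)$ by $\|\nabla v\|_p$, and $W^{-1,p}(U)$ as the dual of $W_0^{1,p'}(U)$. By scaling, the norm of $\Delta^{-1}:W^{-1,p}\to W^{1,p}_0$ does not depend on $U$. Neither does the constant in Sobolev's inequality $\|v\|_4\le C\|\nabla v\|_{4/3}$, nor that in its dual $\|w\|_{W^{-1,4}}\le C\|w\|_{4/3}$.

Solve $\Delta b=\dv F$ with $b\in W^{2,4/3}(U)$. Then $\nabla b\in L^4$, and $F=\nabla b+\np u$ for some $u\in W^{1,4/3}(U)\subset L^4(U)$. Take $\chi\in C_c^\infty(U)$ and set $v=\chi u\in W^{1,4/3}_0(U)$. Then
\begin{equation}\label{mod}
\chi F-\np v=\chi\nabla b-u\np\chi\in L^4 .
\end{equation}
Since $(\chi F)^\perp=-\chi FN$ and $(\np v)^\perp=-\nabla v$, it follows that $\nabla v-(\np v)N\in L^4$. Taking the divergence,
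\begin{equation}\label{eqv}
(\Delta-J)v\in W^{-1,4}(U),\qquad\text{where}\quad Jv:=\dv\big((\np v)N\big).
\end{equation}

For $w\in C_c^\infty(U)$ we have
\[
Jw=-\dv(w\,\np N)=\np w\cdot\nabla N .
\]
By density, the first expression remains valid on $W^{1,4/3}_0$ and the second on $W^{1,4}_0$. As $\frac14+\frac12=\frac34$, the inequalities of H\"older and Sobolev give
\begin{align*}
\|Jw\|_{W^{-1,4/3}}&\le\|w\,\np N\|_{4/3}\le C\|\nabla N\|_{L^2(U)}\|\nabla w\|_{4/3},\\
\|Jw\|_{W^{-1,4}}&\le C\|\np w\cdot\nabla N\|_{4/3}\le C\|\nabla N\|_{L^2(U)}\|\nabla w\|_{4}.
\end{align*}
If $U$ is small enough, a Neumann series shows that $\Delta-J:W^{1,p}_0\to W^{-1,p}$ is an isomorphism for both $p=4/3$ and $p=4$.

By surjectivity for $p=4$ and (\ref{eqv}), there is $w\in W^{1,4}_0$ with $(\Delta-J)w=(\Delta-J)v$. By injectivity for $p=4/3$, we have $w=v$. Hence $\nabla v\in L^4$, and $\chi F\in L^4$ by (\ref{mod}). The centre of $U$ and the cut-off $\chi$ were arbitrary.\fin

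\end{document}
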